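# Rigidity of towers of algebras of rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergeron and Li gave axioms under which the Grothendieck groups of a tower of algebras $(A_n)$ are dual Hopf algebras. Bergeron, Lam and Li conjectured that, when $\dim A_1=1$, these Hopf algebras come from Hecke or nilCoxeter algebras (weak form), and even that the tower itself does (strong form). We prove the weak form except in one degenerate case, which can be recognized in degree three. If the Mackey formula holds as an isomorphism of modules, we prove it without exception. We disprove the strong form, and show that it becomes true, up to one sign twist, when a Hecke parameter read off from $A_3$ is nonzero.

## 1. Introduction

Algebras and modules are finite-dimensional over $\mathbb C$. A *tower* is a sequence of unital algebras $A_0=\mathbb C,A_1,A_2,\dots$ with injective unital homomorphisms $\rho_{m,n}:A_m\otimes A_n\to A_{m+n}$. These are required to be associative and to make $A_{m+n}$ projective over $A_m\otimes A_n$ on both sides. These are axioms (1)–(3) of [BL]. A *morphism* of towers is a family of algebra homomorphisms compatible with $\rho$. The *rank* of $A$ is $\dim A_1$.

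Induction and restriction give products and coproducts on $G(A)=\bigoplus G_0(A_n)$ and $K(A)=\bigoplus K_0(A_n)$. These groups have distinguished bases, formed by the simple and the indecomposable projective modules. They are paired by $\langle P,M\rangle=\dim\operatorname{Hom}(P,M)$. Call $A$ a *Hopf tower* if they are dual Hopf algebras under this pairing.

### Previous results

The main theorem of Bergeron and Li [BL] says that a tower is Hopf if it satisfies two more axioms: a left–right symmetry (4), which gives the duality, and a Mackey formula (5) in the Grothendieck group. Savage and Yacobi [SY] studied *strong* towers, for which in particular the Mackey formula is an isomorphism of functors. These results do not say which Hopf algebras occur.

Bergeron, Lam and Li [BLL] proved that a Hopf tower of rank $r$ has $\dim A_n=r^nn!$, and proposed a classification in rank one. Let $H(a,b)$ be the tower whose $n$th algebra has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $T_i^2=aT_i+b$. Each $H(a,b)$ is isomorphic to a Hecke tower $H(q)=H(q-1,q)$ or to the nilCoxeter tower $N=H(0,0)$ [BLL, Proposition 6.1].

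**Conjecture** [BLL, Conjecture 6.2]. *Let $A$ be a Hopf tower of rank one.*

* *Weak form: the pair $(K(A),G(A))$, with its distinguished bases, is isomorphic to that of some $H(a,b)$.*
* *Strong form: $A$ is isomorphic to some $H(a,b)$.*

As noted in [BLL], Zelevinsky's theorem [Z] gives the weak form when every $A_n$ is semisimple. I know of no other case in the literature.

### New results

For an automorphism $\theta$ of a tower, the *twisted tower* has the same algebras and the maps $a\otimes b\mapsto\rho_{m,n}(a\otimes\theta^m b)$. We need two examples:

* $H^-$ is the twist of $H(-1)$ by $T_i+1\mapsto-(T_i+1)$.
* $N^c$, for $c\in\mathbb C^\times$, is the twist of $N$ by $T_i\mapsto cT_i$.

In both cases $\theta$ fixes the class of every simple module. This is clear for $N$. The ring $G(H(-1))$ is generated by one-dimensional modules (see (H1) in §4), and there is just one in each degree. Hence $H^-$ and $N^c$ are Hopf towers, with the same based Hopf algebras as $H(-1)$ and $N$.

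Call a tower of rank one *nil* if $A_2$ is not semisimple and every simple $A_3$-module is one-dimensional.

**Theorem A.** *Let $A$ be a Hopf tower of rank one that is not nil. Then one of the following holds.*

1. *$A\cong H(q)$ for some $q\ne0$, or $A\cong H^-$.*
2. *There is a morphism $H(0)\to A$ that is bijective in degree two. If $A_3$ is semisimple, then every $A_n$ is semisimple and $(K(A),G(A))\cong(\mathrm{Sym},\mathrm{Sym})$ with the Schur bases. Otherwise $(K(A),G(A))\cong(\mathrm{NSym},\mathrm{QSym})$ with the ribbon and fundamental bases.*

*In particular, the weak conjecture holds for $A$.*

*Moreover, (1) holds for every non-nil tower of rank one such that $K(A)$ is a bialgebra and there is no morphism $H(0)\to A$ bijective in degree two.*

For the towers in the last sentence, the theorem of [BL] therefore holds without axiom (4), and its conclusion improves to an identification of the tower. Roots of unity are included.

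For nil towers we use one instance of the Mackey formula as an isomorphism. For an $A_m$-module $S$, write $\operatorname{Ind}S=A_{m+1}\otimes_{A_m\otimes A_1}S$. If $\dim S=1$, let $S_{[i,j]}$ be its restriction to the copy of $A_{j-i+1}$ in positions $i,\dots,j$. Consider the condition:

**(M)** For $0<k<n$ and every one-dimensional $A_{n-1}$-module $S$,
$$\operatorname{Res}_{A_k\otimes A_{n-k}}\operatorname{Ind}S\;\cong\;\big(S_{[1,k]}\boxtimes \operatorname{Ind}S_{[k+1,n-1]}\big)\oplus\big(\operatorname{Ind}S_{[1,k-1]}\boxtimes S_{[k,n-1]}\big).$$

**Theorem B.** *For a nil Hopf tower $A$ the following are equivalent:*

* *(a) $A\cong N^c$ for some $c\ne0$;*
* *(b) each $A_n$ is generated by its $n-1$ copies of $A_2$;*
* *(c) $A$ satisfies (M).*

**Corollary.** *The weak conjecture holds for every Hopf tower of rank one satisfying (M). In particular, it holds for those that are strong in the sense of [SY].*

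**Theorem C.** *The strong conjecture is false. The towers $H^-$ and $N^c$ $(c\neq1)$ are pairwise nonisomorphic counterexamples. There is also a semisimple counterexample in which the two copies of $A_2$ in $A_3$ commute.*

One case of the weak conjecture is not settled here: nil Hopf towers that violate (M). I do not know whether any exist.

## 2. Preliminaries

In §§2–6, $A$ is a tower of rank one such that $K(A)$ is a bialgebra. Duality will be used only in §5.

Put $p=[A_1]$. Let $D$ and $D'$ denote restriction from $A_n$ to $A_{n-1}\otimes A_1$ and to $A_1\otimes A_{n-1}$. They are derivations of $K(A)$, and $Dp=D'p=1$. A projective $A_n$-module $P$ has dimension $D^n[P]$. So for projective modules $P,Q$ of degrees $k,n-k$, the Leibniz rule gives
$$\dim\operatorname{Ind}(P\boxtimes Q)=\binom nk\dim P\,\dim Q. \tag{2.1}$$
In particular $\dim A_n=n!$, as in [BLL].

A morphism $\phi:B\to A$ induces a ring homomorphism $\phi_*:K(B)\to K(A)$ by extension of scalars. Frobenius reciprocity gives $\langle ab,M\rangle=\langle a\otimes b,\Delta M\rangle$ in any tower.

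For $t\in A_2$, let $t_i\in A_n$ be its copy in positions $i,i+1$. Then $t_it_j=t_jt_i$ for $|i-j|\ge2$. We omit $\rho$ from the notation.

**Lemma 2.1.** *Let $0\ne t\in A_2$ and $m\geq2$. Put $Z=\{z\in A_m:t_1z=\dots=t_{m-1}z=0\}$. If $Z\ne0$, then $t_m(Z\otimes1)\ne0$ in $A_{m+1}$.*

*Proof.* In a projective $A_m$-module $P$, the common kernel of $t_1,\dots,t_{m-1}$ is $ZP$. This is clear for free modules and passes to summands.

Suppose $t_m(Z\otimes 1)=0$, and take $0\neq z\in Z$. The element $v=z\otimes1\otimes1\in A_{m+2}$ is killed by $t_2,\dots,t_m$. Since $A_{m+2}$ is projective over $1\otimes A_m\otimes1$, we get $v\in(1\otimes Z\otimes1)A_{m+2}$. Hence $t_{m+1}v=0$. This says $z\otimes t=0$, contradicting the injectivity of $\rho_{m,2}$. ∎

## 3. Finding the Hecke relations

The two-dimensional algebra $A_2$ is either $\mathbb C\times\mathbb C$ or $\mathbb C[x]/(x^2)$. The idea of reading a Hecke parameter from degree three goes back to Kazhdan and Wenzl [KW], who treated rigid semisimple categories.

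**Proposition 3.1.** *If $A_2$ is semisimple, there is a morphism $H(q)\to A$, bijective in degree two, for some $q\ne-1$.*

*Proof.* Let $\pi$ and $\bar\pi=1-\pi$ be the primitive idempotents of $A_2$. Put
$$u=\pi_1-\pi_2,\qquad M^+=A_3\pi_1,\qquad M^-=A_3\bar\pi_1 .$$
Since $[M^+]=[A_2\pi]\,p$, we have $D[M^+]=D'[M^+]=2[A_2\pi]+[A_2\bar\pi]$. So $\bar\pi_1,\bar\pi_2$ have rank one on $M^+$. Likewise $\pi_1,\pi_2$ have rank one on $M^-$.

Idempotent operators $f,g$ of rank one satisfy $(f-g)^2f=\kappa f$ and $(f-g)^2g=\kappa g$, where $\kappa=1-\operatorname{tr}(fg)$. Let $\kappa_\pm$ be the resulting scalars for $M^\pm$. Then $u^3=\kappa_\pm u$ on $M^\pm$.

Suppose $\kappa_+\ne0$. Choose a composition factor $L$ of $M^+$ with $\bar\pi_1L\ne0$. Then $u^2$ has the eigenvalue $\kappa_+$ on $L$. But $L$ is a quotient of $M^-$, where $u^4=\kappa_-u^2$. Thus $\kappa_+=\kappa_-$. The same conclusion holds if $\kappa_-\ne0$, so in all cases $\kappa_+=\kappa_-=:\kappa$.

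The relation $u^3=\kappa u$ in $A_3$ expands to
$$\pi_1\pi_2\pi_1-\pi_2\pi_1\pi_2=(1-\kappa)(\pi_1-\pi_2).$$
Choose $q\ne-1$ with $(1-\kappa)(1+q)^2=q$, and set $T=(1+q)\pi-1$. Then $(T-q)(T+1)=0$, and the displayed relation is $T_1T_2T_1=T_2T_1T_2$. ∎

In this construction $q=0$ exactly when $\kappa=1$.

**Proposition 3.2.** *If $A_2=\mathbb C[x]/(x^2)$ and $A$ is not nil, there is a morphism from $H(-1)$ or from $H^-$ to $A$ that is bijective in degree two.*

*Proof.* **Step 1: the algebra $A_3$.** Since $\dim A_3=6$ and $A$ is not nil, there is a simple $A_3$-module $W$ of dimension two. Its projective cover occurs twice in $A_3$. That cover has even dimension, being free over $A_2$, so it equals $W$. The same argument for right modules shows that $W$ is injective. Hence $A_3=\operatorname{End}(W)\times B$ with $\dim B=2$.

Both $W$ and $B$ are free over each copy of $A_2$. Thus $B=\mathbb C[x_1]/(x_1^2)$, and $x_2=dx_1$ in $B$ for some $d\ne0$. If $\operatorname{tr}_W(x_1x_2)=0$, then $x_1,x_2$ are proportional on $W$. In that case $x_2x_1=0$ in $A_3$, contrary to Lemma 2.1. So we may rescale $x$ to make this trace $1$.

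Now $\epsilon=1-x_1x_2-x_2x_1$ is the unit of $B$. Put $y=x_1\epsilon$. In $A_4$, with $y'=1\otimes y$, we have
$$\begin{aligned}x_1x_2x_1&=x_1-y,& x_2x_1x_2&=x_2-dy,\\ x_2x_3x_2&=x_2-y',& x_3x_2x_3&=x_3-dy'.\end{aligned}\tag{3.1}$$
The element $y$ is killed on both sides by $x_1,x_2$, and $y'$ is killed on both sides by $x_2,x_3$. Also $yy'=0$.

For $d=1$, relations (3.1), together with $x_i^2=0$ and distant commutation, present $H(-1)$ on the generators $\sqrt{-1}\,(T_i+1)$. For $d=-1$ they present $H^-$ on the generators $(-1)^{i-1}(T_i+1)$. It remains to prove $d^2=1$.

**Step 2: the element $\Omega=x_1x_3x_2x_1x_3=-x_3yx_3$ satisfies $(1-d^2)\Omega=0$.** First, $yx_3x_2x_1x_3=y(x_3-dy')x_1=0$. Therefore
$$x_1x_2\Omega=(x_1-y)x_3x_2x_1x_3=\Omega .$$
We evaluate $w=x_1x_3x_2x_1x_3x_2x_3$ in two ways. Rewriting the last three letters gives
$$w=\Omega-d\,x_3(x_1-y)y'=\Omega.$$
On the other hand, $w=x_1(x_3x_2x_3)x_1x_2x_3=-d\,x_1y'x_1x_2x_3$, and
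$$y'x_1x_2=(1-x_2x_3)(x_2-dy)=y'-dy+d\,x_2x_3y.$$
Hence $w=-d^2x_1x_2x_3yx_3=d^2\Omega$.

**Step 3: $\Omega\ne0$.** Let $M=\operatorname{Ind}W$. Then $D[M]=D'[M]=[W]+p^3=3[W]+[B]$. So $\dim M=8$, the operators $y,y'$ have rank one on $M$, and $\epsilon$ has rank two. Also, $M$ is free of rank two over $\mathbb C[x_1,x_3]/(x_1^2,x_3^2)$.

Suppose $x_3yx_3=0$. Since $y$ has rank one, either $x_3y=0$ or $yx_3=0$ on $M$. Replacing the three operators $x_i$ by their transposes preserves (3.1) and the three restrictions just described. So we may assume $x_3y=0$.

The line $U=yM$ is then killed by all $x_i$. The common kernel of $x_2,x_3$ is the line $y'M$, so $U=y'M$. Let $V=x_1x_3M=\ker x_1\cap\ker x_3$, a plane containing $U$. By (3.1),
$$x_1x_2v\equiv v\equiv x_3x_2v\pmod U\qquad(v\in V). \tag{3.2}$$
Thus $E=V+x_2V$ is stable under all $x_i$.

The operator $\delta=x_3-x_1$ has rank four on $M$, and $V\subset\delta M$. Suppose $v'+x_2v\in\delta M$ with $v,v'\in V$. The operator $x_1+x_3$ kills $\delta M$, so (3.2) gives $2v\in U$, and hence $x_2v=0$. Therefore $\delta M\cap E=V$, and $\delta$ has rank two on $M/E$.

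On $M/E$ we have $x_1x_3=y=y'=0$. Also $\epsilon$ has rank at most one there, because $U\subset\epsilon M\cap E$. On this quotient,
$$(1-\epsilon)\delta(1-\epsilon)=x_1x_2x_3x_2x_1-x_1=0,\qquad \delta\epsilon\delta=x_3\epsilon x_3=0 .$$
The second identity forces $\delta\epsilon=0$ or $\epsilon\delta=0$. The first then gives $\delta=\epsilon\delta$ or $\delta=\delta\epsilon$. So $\delta$ has rank at most one on $M/E$, a contradiction. ∎

## 4. Rigidity for a nonzero parameter

Let $H$ be $H(q)$ with $q\ne0$, or $H^-$ with $q=-1$. Let $\ell$ be the order of $q$ if $q\ne1$ is a root of unity, and put $\ell=\infty$ otherwise. Write $\mathbf 1$ for the module $T_i\mapsto q$, and $S^\lambda$ for the Specht modules, with $S^{(n)}=\mathbf1$.

We use the following known facts. For (H1) and (H2) see [LLT], [Ma] and [BLL, §5.4]. All three facts apply to $H^-$, which has the same algebras, parabolic subalgebras and structure constants as $H(-1)$.

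**(H1)** The map $s_\lambda\mapsto[S^\lambda]$ is a surjective Hopf map $\mathrm{Sym}\to G(H)$. Over $\mathbb Q$ its kernel is generated by the power sums $p_k$ with $\ell\mid k$. Its transpose embeds $K(H)$ in $\mathrm{Sym}$, with rational span $\mathbb Q[p_k:\ell\nmid k]$, and identifies $\dim\operatorname{Hom}$ with the Hall inner product. In particular, projective modules span $G(H)\otimes\mathbb Q$.

**(H2)** If $\lambda$ is an $\ell$-core, then $S^\lambda$ is simple and projective. If $\ell\nmid n$, the $H_n$-module $\operatorname{Ind}\mathbf1$ is $\mathbf1\oplus S^{(n-1,1)}$, and the summands are simple and lie in different blocks. The nonsimple indecomposable projective $H_\ell$-modules have classes
$$P_k=s_{(\ell-k+1,1^{k-1})}+s_{(\ell-k,1^k)},\qquad 1\le k\le\ell-1 .$$

**(H3)** Every indecomposable $H_n$-module is relatively projective with respect to a parabolic subalgebra of type $(\mathfrak S_\ell)^j$ for some $j\geq 0$ ([Du, Theorem 3.1]; see also [No]). Hence, for $2\le n\ne\ell$, a module that is projective over every $H_k\otimes H_{n-k}$ with $0<k<n$ is projective.

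**Theorem 4.1.** *A morphism $\phi:H\to A$ that is bijective in degree two is an isomorphism.*

*Proof.* Let $n\ge3$, and by induction identify $H_k=A_k$ for $k<n$. Since $\dim A_n=n!$, it suffices to show that $\phi_n$ is injective.

**Case 1: $n\ne\ell$.** By (H3), $A_n$ is a projective right $H_n$-module. So $\Phi=A_n\otimes_{H_n}-$ is exact. We claim that
$$\dim\Phi(Y)=\dim Y\quad\text{for every $H_n$-module }Y. \tag{4.1}$$
For simple $Y$, this says that each indecomposable projective right $H_n$-module has the same multiplicity in $A_n$ as in $H_n$. Then $A_n$ is free over $H_n$, and $\phi_n$ is injective.

By (2.1) and the last sentence of (H1), equation (4.1) holds for modules induced from $H_k\otimes H_{n-k}$ with $0<k<n$. By (H1), these modules span $G_0(H_n)\otimes\mathbb Q$ if $\ell\mid n$. If $\ell\nmid n$, they span it together with $\mathbf1$. So it remains to show $\dim\Phi(\mathbf1)=1$ when $\ell\nmid n$.

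Put $S=S^{(n-1,1)}$ and $X=\Phi(\operatorname{Ind}\mathbf1)=\Phi(\mathbf1)\oplus\Phi(S)$, so that $\dim X=n$. The formula $D(ap)=a+(Da)p$ holds in both towers for projective classes $a$ of degree $n-1$. By (H1) it holds for all classes of that degree. So $X$ and $\operatorname{Ind}\mathbf1$ have the same composition factors over $H_{n-1}$.

We have $X\cong A_nz$, where $z=\sum_{w\in\mathfrak S_{n-1}}T_w$. This element spans the space $Z\subset H_{n-1}$ of Lemma 2.1 for $t=T_1-q$. If the natural map $\operatorname{Ind}\mathbf1\to X$ killed $S$, we would have $(T_{n-1}-q)z=0$ in $A_n$, contrary to that lemma. So $S$ embeds in $\Phi(S)$.

The $H_n$-module $X/S$ is one-dimensional, and $T_1$ acts on it by $q$. Since the $T_i$ are conjugate, $X/S\cong\mathbf1$. By (H2), $X\cong S\oplus\mathbf1$ over $H_n$. Hence
$$\operatorname{Hom}_{A_n}(\Phi(\mathbf1),X)=\operatorname{Hom}_{H_n}(\mathbf1,X)\ne0 .$$
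Thus $\Phi(\mathbf1)\ne0$. Since $\dim\Phi(S)\ge n-1$, we get $\dim\Phi(\mathbf1)=1$.

**Case 2: $n=\ell\ge3$.** We obtain a contradiction in degree $\ell+1$.

By (H1), $K_0(H_\ell)\otimes\mathbb Q$ is spanned by products of classes of smaller degree. Hence $\phi_*$ commutes with $\Delta$ in degrees at most $\ell$. By Frobenius reciprocity, it also preserves $\dim\operatorname{Hom}$ between projectives in those degrees.

Suppose $I=\ker\phi_\ell\ne0$. Then $IP\ne0$ for some indecomposable projective $P$. If $P$ were simple, we would have $IP=P$ and $\phi_*P=0$, whereas $\langle\phi_*P,\phi_*P\rangle=1$. So $P=P_k$ for some $k$.

Put $\sigma_j=s_{(\ell+1-j,1^j)}$ for $0\le j\le\ell$. Put $\tau_j=s_{(\ell-j,2,1^{j-1})}$ for $1\le j\le\ell-2$, and $\tau_0=\tau_{\ell-1}=0$. Pieri's rule gives
$$P_i\,s_1=\sigma_{i-1}+2\sigma_i+\sigma_{i+1}+\tau_{i-1}+\tau_i\qquad(1\le i\le \ell-1). \tag{4.2}$$
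For $1\le j\le\ell-1$, the hook $(\ell+1-j,1^j)$ is an $\ell$-core. So $Q_j:=\sigma_j$ is a simple projective module, and its restriction to $H_\ell$ is $P_j$. Removing these simple projective summands from (4.2) for $i=1$ and $i=\ell-1$ shows that
$$Q_0:=\sigma_0+\tau_1,\qquad Q_\ell:=\sigma_\ell+\tau_{\ell-2}$$
are also classes of projective modules.

The ideal $\ker\phi_{\ell+1}$ contains $I\otimes1$, so it acts nontrivially on the simple module $Q_k$. Therefore $\phi_*Q_k=0$.

Choose $j\in\{k-2,k+2\}$ with $0\le j\le\ell$, which is possible since $\ell\ge3$. By the Murnaghan–Nakayama rule, $\xi=Q_j-Q_k$ is orthogonal to $p_{\ell+1}$. By (H1), $\xi$ is therefore a rational combination of products of projective classes of smaller degree. Hence $\phi_*D\xi=D\phi_*\xi=D\phi_*Q_j$, which is the class of a module. Using (4.2), we get
$$0\le\langle\phi_*P_k,\phi_*D\xi\rangle=\langle P_k,D\xi\rangle=\langle P_ks_1,\,Q_j-Q_k\rangle\le1-2 .$$
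This is a contradiction. ∎

## 5. The parameter zero

Now let $A$ be a Hopf tower for which Proposition 3.1 gives a morphism $\phi:H(0)\to A$.

We recall the structure of $H(0)$ from [KT] and [BLL, §5.3]. The simple $H_n(0)$-modules are one-dimensional and indexed by words $w\in\{+,-\}^{n-1}$. The idempotent $\pi_i=T_i+1$ acts by $1$ if $w_i=+$ and by $0$ otherwise. The classes of these modules form the fundamental basis $F_w$ of $G(H(0))=\mathrm{QSym}$. Their projective covers form the ribbon basis $R_w$ of $K(H(0))=\mathrm{NSym}$. With juxtaposition of words and signs denoting concatenation,
$$R_vR_w=R_{v+w}+R_{v-w},\qquad DR_w=\sum_{v\in\partial w}R_v\quad(w\text{ nonempty}). \tag{5.1}$$
Here $\partial w$ is the *set* of words obtained by deleting one letter of $w$.

Put $\mathbf h_n=R_{+^{n-1}}$ and $\mathbf e_n=R_{-^{n-1}}$. Each family freely generates $\mathrm{NSym}$, and $\Delta\mathbf h_n=\sum_k\mathbf h_k\otimes\mathbf h_{n-k}$. The annihilator in $\mathrm{QSym}$ of the commutator ideal of $\mathrm{NSym}$ is $\mathrm{Sym}$.

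For an $A_n$-module $X$, let $\operatorname{ch}X\in\mathrm{QSym}$ be the class of its pullback to $H_n(0)$. Call $w$ a *weight* of $X$ if $F_w$ occurs in $\operatorname{ch}X$. Put $\bar R_w=\phi_*R_w$. By adjunction,
$$\langle\phi_*a,X\rangle=\langle a,\operatorname{ch}X\rangle,\qquad \bar R_w=\sum_{L\text{ simple}}\langle R_w,\operatorname{ch}L\rangle\,[P(L)], \tag{5.2}$$
where $P(L)$ is the projective cover of $L$. In particular, a nonzero $\bar R_w$ has $w$ as a weight.

Consider three statements, all true for $n\le2$.

* $(\mathrm C_n)$: $\phi_*$ commutes with $\Delta$ in degrees at most $n$.
* $(\mathrm F_n)$: $\operatorname{ch}$ maps the simple $A_n$-modules bijectively to the $F_w$ of degree $n$.
* $(\mathrm S_n)$: $A_n$ is semisimple, and $\operatorname{ch}$ maps its simple modules bijectively to the $s_\lambda$ with $\lambda\vdash n$.

**Lemma 5.1.** *Let $n\ge3$. Assume $(\mathrm C_{n-1})$, and either $(\mathrm F_{n-1})$ or $(\mathrm S_{n-1})$. Then $(\mathrm C_n)$ holds.*

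*Proof.* In degree $n$, the map $\phi_*$ commutes with $\Delta$ on products of classes of smaller degree. Modulo such products, (5.1) gives $R_w\equiv(-1)^{m(w)}\mathbf h_n$, where $m(w)$ is the number of minus signs. So there is $\delta\in K_0(A_{n-1})$ such that
$$D\bar R_w=\phi_*DR_w+(-1)^{m(w)}\delta\quad\text{for all }w .$$

Put $\gamma_k=\bar R_{+^{n-2-k}-^k}$ for $0\le k\le n-2$, and $\gamma_{-1}=\gamma_{n-1}=0$. By (5.2), under either hypothesis, $\gamma_0,\dots,\gamma_{n-2}$ are distinct indecomposable projectives. (Under $(\mathrm S_{n-1})$ they correspond to the hooks.) Taking $w=+^{n-1-k}-^k$ gives the coefficientwise inequalities
$$\gamma_{k-1}+\gamma_k+(-1)^k\delta\ge0\qquad(0\le k\le n-1).$$
The cases $k=0,2$ give $\delta\ge0$. For $n\ge4$, the cases $k=1,3$ give $\delta\le0$.

For $n=3$, recall that $\bar\pi_1,\bar\pi_2,\bar\pi_1\bar\pi_2$ have traces $1,1,1-\kappa=0$ on $M^+$. So both $+-$ and $-+$ are weights of $M^+$, and $\bar R_{+-},\bar R_{-+}$ are nonzero. Their restrictions to the semisimple algebra $A_2$ contain $\gamma_0$ and $\gamma_1$ respectively. Both restrictions equal $\gamma_0+\gamma_1-\delta$, so again $\delta\le0$.

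Thus $\delta=0$, and $\phi_*\mathbf h_n$ is one-dimensional of weight $+^{n-1}$. Its restriction to $A_k\otimes A_{n-k}$ receives a nonzero map from the one-dimensional module $\phi_*\mathbf h_k\boxtimes\phi_*\mathbf h_{n-k}$, so the two are isomorphic. Hence $\phi_*$ commutes with $\Delta$ on $\mathbf h_n$ as well. ∎

We need an elementary fact about words, known from Levenshtein's work [Le].

**Lemma 5.2.** *Let $v\ne v'$ be binary words of equal length. Then $|\partial v\cap\partial v'|\le2$, and at most two words $w$ satisfy $v,v'\in\partial w$.*

*Proof.* If $v,v'$ start with different letters, a word of either kind is determined by its first letter. If they start with the same letter, then so does every word of either kind, since otherwise $v=v'$. Delete that letter and use induction. ∎

**Lemma 5.3.** *Assume $(\mathrm F_{n-1})$ and $(\mathrm C_n)$. If $n\ge4$, then $(\mathrm F_n)$ holds. If $n=3$, then $(\mathrm F_3)$ or $(\mathrm S_3)$ holds.*

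*Proof.* Let $S_v$ be the simple $A_{n-1}$-module of weight $v$. Its projective cover is $\bar R_v$. For a simple $A_n$-module $L$, let $\mathcal D(L)$ be the nonempty set of words $v$ such that $\bar R_v$ is a summand of $DP(L)$. We use two properties.

(a) *Weights of simple modules have multiplicity one. For fixed $w$, the sets $\mathcal D(L)$, taken over the simple modules $L$ having weight $w$, partition $\partial w$.*

This follows by applying $D$ to (5.2), since $D\bar R_w=\sum_{v\in\partial w}\bar R_v$ is multiplicity-free.

(b) *If $S_v$ is a quotient or a submodule of $DL$, then $v\in\mathcal D(L)$.*

This is clear for a quotient. If $S_v\subset DL$, then $L$ is a quotient of $\operatorname{Ind}S_v$. Duality then gives $\langle DP(L),S_v\rangle=\langle P(L),\operatorname{Ind}S_v\rangle>0$.

Write $w^\circ$ for $w$ without its last letter. The composition factors of $DL$ are the $S_{w^\circ}$, where $w$ runs over the weights of $L$. Call $(L,w)$ *irregular* if $w$ is a weight of $L$ and $w^\circ\notin\mathcal D(L)$. Call $v$ *bad* if some simple $L$ has $\mathcal D(L)=\{v\}$ and has both $v+$ and $v-$ as weights.

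Suppose $(L,w)$ is irregular. Take an indecomposable summand $Y$ of $DL$ having $S_{w^\circ}$ as a composition factor. By (b), this factor lies in neither the top nor the socle of $Y$. So $Y$ is not simple, and its socle lies in its radical. Hence $L$ has at least three weights. By (a) and Lemma 5.2, $\mathcal D(L)$ consists of a single word $v$. By (b), $S_v$ occurs in both the top and the socle of $Y$. So $v+$ and $v-$ are weights of $L$, and $v$ is bad.

Now let $v$ be bad, with witness $L$. Let $v'$ be $v+$ without its first letter. If $v'\ne v$, then (a) gives a simple module $L'$ having weight $v+$, with $v'\in\mathcal D(L')$ and $v\notin\mathcal D(L')$. The pair $(L',v+)$ is irregular, so $v'$ is bad. Iterating, we find that $+^{n-2}$ is bad. Its witness satisfies
$$2\le\dim L\le\dim P(L)=\dim\phi_*\mathbf h_{n-1}=1,$$
which is absurd. So there are no irregular pairs.

By (a), each $w$ is therefore a weight of exactly one simple module $L$, and $\mathcal D(L)=\partial w$. Suppose $L$ has two weights $w\neq w'$. Then $\partial w=\partial w'$. The size of $\partial w$ is the number of runs in $w$, so by Lemma 5.2 both words have at most two runs. By inspection, the only possibility is $\{w,w'\}=\{+-,-+\}$.

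Thus $(\mathrm F_n)$ holds unless $n=3$ and the simple modules have characters $s_3,s_{21},s_{111}$. In that case $A_3$ is semisimple, since $1+4+1=6$. ∎

**Lemma 5.4.** *Let $n\ge4$. Assume $(\mathrm C_n)$, and $(\mathrm S_k)$ for all $k<n$. Then $(\mathrm S_n)$ holds.*

*Proof.* We first show that any $A_n$-module $Y$ with $\operatorname{ch}Y=s_\lambda$ is simple. If $\lambda=(2,2)$, then $DY$ has character $s_{21}$ and is already simple. Otherwise $\lambda$ has at least three rows or at least three columns.

Let $g$ be the character of a submodule of $Y$. For a composition $\alpha$ of $n$, write $\mathbf h_\alpha,\mathbf e_\alpha$ for the corresponding products. They are classes of projective modules, so
$$0\le\langle\mathbf h_\alpha,g\rangle\le\langle h_\alpha,s_\lambda\rangle,\qquad 0\le\langle\mathbf e_\alpha,g\rangle\le\langle e_\alpha,s_\lambda\rangle. \tag{5.3}$$

By (5.2), $\phi_*$ kills commutators of degree less than $n$. So if $\alpha$ has at least three parts, both pairings with $g$ are invariant under permuting the parts. If $\alpha$ has two parts, the first pairing vanishes when $\lambda$ has at least three rows, and the second vanishes when $\lambda$ has at least three columns. In either case $g$ annihilates the commutator ideal, so $g$ is symmetric.

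By (5.3) and the triangularity of Kostka numbers, every $s_\mu$ occurring in $g$ satisfies $\mu\unlhd\lambda$ and $\mu'\unlhd\lambda'$. Thus $g$ is an integer multiple of $s_\lambda$. Taking $\alpha=\lambda$ in (5.3) gives $g\in\{0,s_\lambda\}$. So $Y$ is simple.

We finish with the classical triangular construction used for symmetric groups. By $(\mathrm C_n)$ and duality, $\operatorname{ch}$ is multiplicative up to degree $n$. Hence
$$\operatorname{ch}\phi_*\mathbf h_\lambda=h_\lambda=s_\lambda+\sum_{\nu\rhd\lambda}K_{\nu\lambda}s_\nu .$$
Suppose we have simple projective modules $L_\nu$ of character $s_\nu$ for all $\nu\rhd\lambda$. By (5.2), $L_\nu$ occurs $K_{\nu\lambda}$ times as a summand of $\phi_*\mathbf h_\lambda$. The complement $L_\lambda$ of these summands is projective with character $s_\lambda$, hence simple. This constructs all $L_\lambda$. Since $\sum_\lambda(\dim L_\lambda)^2=n!=\dim A_n$, statement $(\mathrm S_n)$ follows. ∎

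**Proof of Theorem A.** Propositions 3.1 and 3.2 give a morphism to $A$ from some $H(q)$ or from $H^-$, bijective in degree two. Unless $q=0$, Theorem 4.1 shows that it is an isomorphism. This used only that $K(A)$ is a bialgebra, which proves the last assertion of the theorem.

If $q=0$, Lemmas 5.1, 5.3 and 5.4 give $(\mathrm C_n)$ for all $n$. They also give $(\mathrm S_n)$ for all $n$ if $A_3$ is semisimple, and $(\mathrm F_n)$ for all $n$ otherwise. The transpose $\operatorname{ch}$ of $\phi_*$ is therefore an isomorphism of based Hopf algebras from $G(A)$ onto $\mathrm{Sym}$ or $\mathrm{QSym}$. Duality identifies $K(A)$. ∎

## 6. Nil towers

Let $A$ be nil, with $A_2=\mathbb C[x]/(x^2)$. The nilpotent elements $x_1,x_2$ kill every simple $A_3$-module, so they lie in $J=\operatorname{rad}A_3$. Put $X_3=A_3x_1$. This three-dimensional module is induced from the simple $A_2$-module.

The tower $N^c$ has generators $x_i=c^{i-1}T_i$. Its relations are $x_i^2=0$, distant commutation, and $x_{i+1}x_ix_{i+1}=c\,x_ix_{i+1}x_i$.

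**Lemma 6.1.** *If $x_1x_2x_1\ne0$, then for some $c\ne0$ there is a morphism $N^c\to A$ that is bijective in degrees at most three.*

*Proof.* Since $J^2X_3\ne0$, we have $J^3X_3=0$, and $x_1,x_2x_1,x_1x_2x_1$ is a basis of $X_3$. Right multiplication by $x_1$ on $A_3$ has kernel and image $X_3$. So adjoining $1,x_2,x_1x_2$ gives a basis of $A_3$.

We have $x_2x_1x_2x_1\in J^3X_3=0$, so $x_2x_1x_2\in X_3$. This element is killed on the left by $x_2$. Hence
$$x_2x_1x_2=\alpha\,x_2x_1+c\,x_1x_2x_1$$
for some scalars $\alpha,c$. The three-dimensional space $x_2A_3$ is spanned by $x_2,x_2x_1,x_2x_1x_2$, so $c\ne0$. Multiplying the relation on the right by $x_2$ gives $(\alpha+cx_1)x_2x_1x_2=0$. So $\alpha+cx_1$ is not invertible, and $\alpha=0$. ∎

**Proof of Theorem B.** Clearly (a) implies (b). In $N^c_n$, the module $X_n$ induced from the simple $N^c_{n-1}$-module has a basis $v_1,\dots,v_n$ with
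$$x_iv_{i+1}=v_i,\qquad x_iv_j=0\quad(j\ne i+1). \tag{6.1}$$
Splitting this basis after $v_k$ gives (M). So (a) implies (c).

Assume (b). If $x_1x_2x_1=0$, the three-dimensional space $x_1A_3$ would be spanned by $x_1$ and $x_1x_2$. So Lemma 6.1 applies. The morphism it gives is surjective by (b), hence bijective by dimension. This proves (a).

Assume (c). We first show $x_1x_2x_1\ne0$. By (M), $x_1$ and $x_2$ have rank one on $X_3$. By Lemma 2.1, $x_2X_3=\mathbb Cx_2x_1$. The kernel of $x_1$ on $X_3$ is a plane containing the generator $x_1$, so it meets $JX_3$ in at most a line. If $x_1x_2x_1=0$, this intersection contains both $x_1X_3$ and $x_2X_3$, and so $x_1X_3=x_2X_3$.

In that case take a simple $A_3$-module $S$ and put $X=\operatorname{Ind}S$. Condition (M) with $k=3$ and $k=1$ gives $x_1X=x_2X=x_3X$. With $k=2$, it shows that $x_1X$ and $x_3X$ are nonzero and lie in complementary summands. This is a contradiction.

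So Lemma 6.1 gives $\phi:N^c\to A$. Let $n\ge4$, and assume $\phi$ is bijective in smaller degrees. Let $z\in A_{n-1}$ be the basis element of the longest permutation, which spans the socle. Then $X=A_nz$ is induced from the simple $A_{n-1}$-module.

By (M) with $k=1,n-1$ and by (6.1), every $x_i$ has rank one on $X$, and every $x_ix_{i+1}$ is nonzero on $X$. Thus $x_i$ is injective on the line $x_{i+1}X$. Lemma 2.1 gives $x_{n-1}z\ne0$, and hence
$$x_1x_2\cdots x_{n-1}z\ne0 .$$
Up to a nonzero scalar, this is the image of $T_{w_0}$, for $w_0$ the longest element of $\mathfrak S_n$. Every nonzero ideal of the nilCoxeter algebra contains $T_{w_0}$. So $\phi_n$ is injective, hence bijective. This proves (a). ∎

The Corollary follows from Theorems A and B, since the functorial Mackey isomorphism of a strong tower implies (M).

## 7. Counterexamples to the strong form

**Proof of Theorem C.** A square-zero generator $x$ of $\mathbb C[x]/(x^2)$ is unique up to a scalar. So the constant $d$ of Proposition 3.2 and the constant $c$ of Lemma 6.1 are isomorphism invariants of a tower. Up to isomorphism, the only $H(a,b)$ with nonsemisimple second algebra are $H(-1)$, where $d=1$, and $N$, where $c=1$. This proves the assertion about $H^-$ and $N^c$.

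The semisimple example comes from the linearized category of crystals, a known nonrigid monoidal category (see [EP, §3.1] and [AS]). Let $\mathbb B=\{1,2,\dots\}$ be the standard crystal of type $A$. We use the following standard facts [BS].

* The connected components of $\mathbb B^{\otimes n}$ are copies of the pairwise nonisomorphic crystals $\mathbb B(\lambda)$, $\lambda\vdash n$, with one copy for each standard tableau of shape $\lambda$.
* The crystal $\mathbb B(\lambda)$ has no nontrivial automorphism.
* The multiplicity of $\mathbb B(\lambda)$ in $\mathbb B(\mu)\otimes\mathbb B(\nu)$ is the Littlewood–Richardson coefficient $c^\lambda_{\mu\nu}$.

For isomorphic components $\Gamma,\Gamma'$ of $\mathbb B^{\otimes n}$, let $E_{\Gamma'\Gamma}$ be the linear operator on the vector space with basis $\mathbb B^{\otimes n}$ that applies the unique isomorphism $\Gamma\to\Gamma'$ and kills the other components. These operators are matrix units. They span a finite-dimensional semisimple algebra $C_n$. Its simple module $L_\lambda$ has a basis indexed by the components of type $\lambda$.

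A tensor product of crystal isomorphisms is a crystal isomorphism. Hence the tensor product of operators defines associative unital injections $C_m\otimes C_n\to C_{m+n}$. So $C$ is a tower of rank one.

If $\Gamma,\Gamma'$ have types $\mu,\nu$, the primitive idempotent $E_{\Gamma\Gamma}\otimes E_{\Gamma'\Gamma'}$ of $C_m\otimes C_n$ has rank $c^\lambda_{\mu\nu}$ on $L_\lambda$. So the restriction multiplicities are the Littlewood–Richardson coefficients. By Frobenius reciprocity, so are the induction multiplicities. Therefore $C$ is a Hopf tower, with $K(C)=G(C)=\mathrm{Sym}$.

The two components of $\mathbb B^{\otimes2}$ are not isomorphic, so every $t\in C_2$ is diagonal in the basis of words. Hence the two copies of $C_2$ in $C_3$ commute. In every $H(a,b)$ we have $T_1T_2\ne T_2T_1$. So $C$ is not isomorphic to any $H(a,b)$, or to any twist of one. ∎
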